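\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Lm}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\EA}{\mathsf E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title{On the number and the states of finite effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

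\begin{document}
\begin{abstract}
Greechie showed in 1971 that a finite quantum logic need not have a state. We prove that for a typical finite effect algebra the existence of a state is decided by parity: almost all those of even order have exactly one state, and almost all those of odd order have none. We deduce this from a description of almost all finite effect algebras, which also gives an asymptotic for their number. We further show that almost no finite effect algebra, and almost no finite orthomodular lattice, is realized by operators on a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{sec:intro}
An effect algebra is a set with a partially defined addition, modeled on the operators between $0$ and $I$ on a Hilbert space. Foulis and Bennett \cite{FB} introduced these structures to describe unsharp quantum measurements. They include the older quantum logics, namely orthomodular lattices, orthomodular posets and orthoalgebras (see \cite{DP}). A \emph{state} assigns a probability to each element in an additive way. An effect algebra is called \emph{quantum} if it embeds in the algebra of operators just described.

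The axioms do not guarantee that states exist. Greechie \cite{Greechie} constructed a finite orthomodular lattice without states. Navara \cite{Navara} and Weber \cite{Weber} found examples with no nonzero measure in any abelian group. Later work has looked for small examples with no state \cite{Riecanova,Voracek} or with exactly one \cite{Pavicic}. On the enumerative side, Bi\'nczak, Kaleta and Zembrzuski \cite{BKZ} listed the effect algebras with at most 8 elements. Gudder and Heinosaari \cite{GH} studied which finite effect algebras are quantum. They found that of the $1,1,3,4,10$ algebras of orders $2,\dots,6$, exactly $1,1,2,2,4$ are. These works leave the behavior at large orders open, and we know of no earlier asymptotic answer to any part of the following question.

\begin{Ques}\label{ques:main}
How many effect algebras of order $n$ are there? What proportion of them have a state, and what proportion are quantum?
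\end{Ques}

We answer all three parts asymptotically. Write $\Ec_n$ for the set of isomorphism classes of effect algebras with $n$ elements, and $\Oc_n\subseteq\Ec_n$ for the classes of orthoalgebras. The latter set is empty for odd $n$. Our main result concerns states.\footnote{Implied constants are absolute, and $\Omega(g)$ denotes a quantity that is at least a positive constant times $g$ for large arguments. Logarithms are natural.}

\begin{Thm}\label{thm:states}
\leavevmode
\begin{enumerate}[(i)]
\item For even $n$, all but a proportion $e^{-\Omega(n^{2/3})}$ of the members of $\Ec_n$ have exactly one state and have universal group $\Z$. The same holds for $\Oc_n$.
\item For odd $n$, the proportion of members of $\Ec_n$ which have a state is
\[
\bigl(1+O(n^{-1/4})\bigr)\left(\frac 2n\right)^{1/3}.
\]
The same formula gives the proportion which have a nonzero measure with values in some abelian group.
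\end{enumerate}
\end{Thm}

\begin{Cor}
Almost every effect algebra of even order has a unique state. Almost every effect algebra of odd order has no state, and no nonzero group-valued measure.
\end{Cor}

The role of parity is explained by the structure of a typical algebra. Throughout, \emph{pairs} $[a,b]$ and \emph{triples} $[a,b,c]$ are multisets, so their entries are unordered and may repeat.

\begin{Df}\label{df:system}
A \emph{triple system} on a set $V$ is a set $T$ of triples from $V$ such that each pair is contained in at most one of them. A pair contained in a member of $T$ is \emph{covered}. A point $a$ is \emph{free} if $[a,a]$ is not covered. The system is \emph{simple} if none of its triples has a repeated entry, that is, if it is a partial Steiner triple system.
\end{Df}

A triple system on $k$ points gives an effect algebra $\EA(T)$ of order $2k+2$. Its elements are $0$, $1$, the points and their complements, and each triple of $T$ sums to $1$. To obtain an algebra of odd order we adjoin an element $z$ with $z\oplus z=1$. We may leave $z$ unrelated to the points, which gives an algebra $\EA^+(T)$. Or we may choose a free point $a$ and impose $a\oplus a=z$, which gives an algebra $\EA(T,a)$. Definition~\ref{df:three} has the details.

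\begin{Thm}\label{thm:structure}
Let $k=\lfloor n/2\rfloor-1$. All but a proportion $e^{-\Omega(n\log n)}$ of the members of $\Ec_n$ have trivial automorphism group and are of the form $\EA(T)$, $\EA^+(T)$ or $\EA(T,a)$ for a triple system $T$ on $k$ points. For even $n$, the same holds for $\Oc_n$ with $T$ simple.
\end{Thm}

For almost every $T$, the triples force a state to take the value $1/3$ at every point. In $\EA(T,a)$ it would also have to take the value $1/4$ at $a$. On average $T$ has about $k^{1/3}$ free points, so at odd orders the algebras $\EA(T,a)$ outnumber the algebras $\EA^+(T)$ by this factor. The same description yields the enumeration.

\begin{Thm}\label{thm:count}
Let $k=\lfloor n/2\rfloor-1$, and let $t_k$ be the number of triple systems on $\{1,\dots,k\}$. Then $\#\Ec_n\sim t_k/k!$ for even $n$, and $\#\Ec_n\sim k^{1/3}t_k/k!$ for odd $n$. In both cases
\[
\log\#\Ec_n=\frac{n^2}{24}\left(\log\frac n2-2\right)+\frac12\left(\frac n2\right)^{5/3}+O(n^{4/3}).
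\]
For even $n$, the displayed formula also holds for $\log\#\Oc_n$.
\end{Thm}

\begin{Cor}
As $n\to\infty$ through even values, $\#\Ec_{n+1}/\#\Ec_n\sim(n/2)^{1/3}$.
\end{Cor}

The last part of Question~\ref{ques:main} is the easiest. Here the answer extends to the much smaller orthomodular classes.

\begin{Thm}\label{thm:quantum}
At most $n^{3n}$ members of $\Ec_n$ are quantum.
\end{Thm}

\begin{Cor}\label{cor:quantum}
The proportion of quantum algebras in $\Ec_n$ is $n^{-(1/24+o(1))n^2}$. Among the isomorphism classes of orthomodular posets of even order $n$, and among those of orthomodular lattices, it is $e^{-\Omega(n^{3/2})}$.
\end{Cor}

Theorem~\ref{thm:structure} is an analogue of the theorem of Kleitman and Rothschild \cite{KR} that almost all finite posets have three layers. We encode an algebra by its unordered triples, choose the triples at random, and pass to isomorphism classes by bounding the number of triples that a permutation can fix. Le and Lowen \cite{LL} use a scheme of this kind to count hyperfields. In our setting the main task is to bound the number of algebras which have many elements other than atoms and coatoms. We do this by showing that all the triples of an algebra can be recovered, through associativity, from a subset whose size is controlled by the number of atoms.

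We also need to understand random triple systems. Lee \cite{Lee} has recently enumerated partial Steiner triple systems and shown that almost all of those on $k$ points leave $(1+o(1))k^{5/3}/2$ pairs uncovered. We claim no novelty for our count of simple systems. Since we must allow repeated entries and control each point separately, we prove all the estimates directly, using the classical operation of cycle switching (see \cite{GGM}).

\subsection*{Overview of the paper.}
Section~\ref{sec:background} translates effect algebras into the language of triples and constructs the three families above. Section~\ref{sec:random} studies a uniformly random triple system. Section~\ref{sec:results} bounds the number of algebras outside the three families and proves the theorems. Section~\ref{sec:questions} discusses what remains open for orthomodular posets and lattices.

\section{Effect algebras, triples and measures}\label{sec:background}
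We first recall the definitions, and then describe an effect algebra by the ways of writing $1$ as a sum of three elements.

\begin{Df}
An \emph{effect algebra} is a set $E$ with distinct elements $0,1$ and a partial binary operation $\oplus$ such that:
\begin{enumerate}[(I)]
\item If $a\oplus b$ is defined, then $b\oplus a$ is defined and equal to it.
\item If $(a\oplus b)\oplus c$ is defined, then $a\oplus(b\oplus c)$ is defined and equal to it.
\item For each $a$ there is exactly one $a'$ with $a\oplus a'=1$.
\item If $a\oplus1$ is defined, then $a=0$.
\end{enumerate}
It is an \emph{orthoalgebra} if $a\oplus a$ is defined only for $a=0$.
\end{Df}

\begin{Rmk}
We use the following standard facts freely; see \cite{FB,DP}. Addition is cancellative and has neutral element $0$, and $a\oplus b=0$ forces $a=b=0$. Writing $a\le b$ when $b=a\oplus c$ for some $c$ defines a partial order. The map $a\mapsto a'$ is an order-reversing involution, and $a\oplus b$ is defined if and only if $a\le b'$. Orthomodular posets are orthoalgebras, and the orthomodular lattices are exactly the orthoalgebras whose order is a lattice.
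\end{Rmk}

\begin{Ex}\label{ex:hilbert}
The self-adjoint operators $a$ on a Hilbert space with $0\le a\le I$ form an effect algebra, in which $a\oplus b=a+b$ whenever $a+b\le I$. Following \cite{GH}, we call $E$ \emph{quantum} if it has an injective map into such an algebra which preserves $1$ and $\oplus$, and under which undefined sums stay undefined.
\end{Ex}

\begin{Df}
A \emph{measure} on $E$ is a map $f$ to an abelian group with $f(a\oplus b)=f(a)+f(b)$ whenever $a\oplus b$ is defined. The \emph{universal group} of $E$ is the abelian group generated by the elements of $E$ subject to these relations. A \emph{state} is a real-valued measure with $f\ge0$ and $f(1)=1$.
\end{Df}

From now on $E$ is finite and has at least three elements. Put $E^\circ=E\setminus\{0,1\}$. The \emph{atoms} and \emph{coatoms} of $E$ are the minimal and maximal elements of $E^\circ$. Let
\[
T(E)=\{[a,b,c]\mid a,b,c\in E^\circ,\ a\oplus b\oplus c=1\}.
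\]
This is a triple system by cancellation, and it is simple if $E$ is an orthoalgebra. An element $c\in E^\circ$ lies in one of its triples if and only if $c'$ is not an atom, that is, if and only if $c$ is not a coatom.

In any triple system, we write $a\circ b$ for the remaining entry of the triple covering $[a,b]$, when there is one. For fixed $a$, the map $b\mapsto a\circ b$ is an involution of its domain.

\begin{Prop}\label{prop:characterization}
An effect algebra $E$ is determined by the set $E^\circ$, its involution and $T(E)$. A set $P$ with an involution $x\mapsto x'$ and a triple system $T$ arises in this way if and only if:
\begin{enumerate}[(A)]
\item No pair $[x,x']$ is covered.
\item Whenever $[a,b,m],[m',c,d]\in T$, there is $e\in P$ with $[a,c,e],[e',b,d]\in T$.
\end{enumerate}
\end{Prop}
\begin{proof}
In an effect algebra, the defined sums are exactly
\begin{equation}\label{eq:sums}
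x\oplus0=0\oplus x=x,\qquad x\oplus x'=1,\qquad a\oplus b=(a\circ b)'\ \text{ for covered }[a,b].
\end{equation}
This proves the first claim. Condition (A) follows from (IV). In the situation of (B) we have $a\oplus b\oplus c\oplus d=1$, and we may take $e=(a\oplus c)'$.

Conversely, assume (A) and (B), and define $\oplus$ on $P\sqcup\{0,1\}$ by \eqref{eq:sums}. This is unambiguous by (A), and axioms (I), (III) and (IV) are immediate. For (II), suppose that $(b\oplus a)\oplus c$ is defined. There is nothing to check if one of $a,b,c$ is $0$. Otherwise $a$, $b$, $c$ and $b\oplus a$ all lie in $P$, so $b\oplus a=m'$ with $[a,b,m]\in T$. If $c=m$, then the sum is $1$, and so is $b\oplus(a\oplus c)=b\oplus b'$. If $c\ne m$, then the sum is $d'$ with $[m',c,d]\in T$. Taking $e$ from (B), we get $b\oplus(a\oplus c)=b\oplus e'=d'$.
\end{proof}

Condition (B) is vacuous if $m$ and $m'$ never both occur in triples. We can therefore choose the triples freely on one element from each complementary pair.

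\begin{Df}\label{df:three}
Let $T$ be a triple system on $V$, let $V'=\{x'\mid x\in V\}$ be a disjoint copy of $V$, and let $z=z'$ be one further symbol. We define three effect algebras:
\begin{itemize}
\item $\EA(T)$ has $P=V\sqcup V'$ and triples $T$.
\item $\EA^+(T)$ has $P=V\sqcup V'\sqcup\{z\}$ and triples $T$.
\item $\EA(T,a)$, for a free point $a$, has $P=V\sqcup V'\sqcup\{z\}$ and triples $T\cup\{[a,a,z]\}$.
\end{itemize}
Condition (A) is clear in each case. Condition (B) applies only in the third case with $m=z$, and there $e=z$ works.
\end{Df}

The algebra $\EA(T)$ is an orthoalgebra exactly when $T$ is simple. In that case the construction is the usual one from a Greechie diagram \cite{Greechie,DP}. For the use of totally symmetric quasigroups to build effect algebras, see \cite{BK}.

\begin{Ex}
Let $T=\{[a,b,c],[b,b,b],[c,c,c]\}$. A state on $\EA(T,a)$ would take the values $\frac14,\frac13,\frac13$ at $a,b,c$, and these do not sum to $1$. This nine-element algebra is the example of Rie\v{c}anov\'a \cite{Riecanova}.
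\end{Ex}

The next invariant measures how far an algebra is from these families.

\begin{Df}
Let $E$ have order $n$. Write $A(E)$ for the set of atoms which are not coatoms, and $X(E)$ for the set of elements of $E^\circ$ which are neither. The sets $A(E)$ and $A(E)'$ are disjoint. The \emph{excess} of $E$ is the number
\[
r(E)=n-2-2\,\#A(E)
\]
of elements of $E^\circ$ outside both of them.
\end{Df}

Thus $\#X(E)\le r(E)$, and all entries of triples lie in $A(E)\cup X(E)$.

\begin{Rmk}\label{rmk:iso}
Suppose that $T$ has no \emph{isolated} point, meaning that each point lies in a triple. Then $A(E)=V$ for each algebra $E$ in Definition~\ref{df:three}, and $T$ consists of the triples of $E$ inside $A(E)$. The element $z$ is an atom of $\EA^+(T)$ but not of $\EA(T,a)$. So for such systems the three families are disjoint, and isomorphisms within a family correspond bijectively to isomorphisms of the systems $T$, or of the pairs $(T,a)$.
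\end{Rmk}

\begin{Lm}\label{lm:excess}
Let $T$ be the set of triples of $E$ inside $A(E)$.
\begin{enumerate}[(i)]
\item At most $r(E)^2$ triples of $E$ lie outside $T$.
\item If $r(E)=0$, then $E\cong\EA(T)$. If $r(E)=1$, then $E\cong\EA^+(T)$ or $E\cong\EA(T,a)$ for some free point $a$.
\end{enumerate}
\end{Lm}
\begin{proof}
Let $c\in X(E)$, and write $c=u\oplus v$ with $u,v\in E^\circ$. If $[a,b,c]\in T(E)$, then neither $a\oplus u$ nor its complement $b\oplus v$ is an atom. So $a\oplus u\in X(E)$. This element determines $a$, and hence $b$. Therefore there are at most $\#X(E)$ \emph{ordered} pairs $(a,b)$ with $[a,b,c]\in T(E)$. This proves (i) and the first half of (ii).

If $r(E)=1$, the single element $z\in E^\circ$ outside $A(E)\cup A(E)'$ satisfies $z'=z$. If $z$ lies in no triple, then $E\cong\EA^+(T)$. Otherwise there is exactly one ordered pair $(a,b)$ with $[a,b,z]\in T(E)$, and so $a=b$. We have $a\ne z$ by (A). Hence $a$ is a free point of $T$ and $E\cong\EA(T,a)$.
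\end{proof}

We turn to measures.

\begin{Df}
Let $T$ be a triple system on a set $V$ with at least two points. A map $f$ from $V$ to an abelian group is \emph{balanced} if $f(a)+f(b)+f(c)$ is the same for all $[a,b,c]\in T$. We call $T$ \emph{tight} if every balanced map is constant.
\end{Df}

\begin{Prop}\label{prop:measures}
Let $T$ be tight. Then $\EA(T)$ and $\EA^+(T)$ each have exactly one state, and the universal group of $\EA(T)$ is $\Z$. For every free point $a$, all measures on $\EA(T,a)$ vanish.
\end{Prop}
\begin{proof}
A measure $f$ on any of these algebras is balanced on $V$, so it takes a single value $g$ there. A tight system is nonempty, so $f(1)=3g$, and hence $f=2g$ on $V'$. By \eqref{eq:sums}, these values define a measure on $\EA(T)$ for every $g$. So the universal group is $\Z$, and $g=1/3$ gives the only state. This state extends uniquely to $\EA^+(T)$, by $f(z)=1/2$. In $\EA(T,a)$ we have $f(z)=2g$ and $3g=f(1)=2f(z)=4g$, so $g=0$.
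\end{proof}

Call a triple system \emph{dense} if, for each point $x$, the pair $[x,y]$ is covered for more than three quarters of the points $y$.

\begin{Lm}\label{lm:dense}
A dense triple system on a set $V$ of $k$ points has at most $k^2$ balanced maps to $\R/\Z$, up to the addition of a constant.
\end{Lm}
\begin{proof}
Let $U$ be the quotient of the free abelian group on $V$ by the relations saying that all triples have the same sum. Let $f\colon V\to U$ be the natural map, and put $\Delta=\{f(x)-f(y)\mid x,y\in V\}$. We claim that $\Delta$ is a subgroup.

Let $g=f(x)-f(y)$. For more than half of the points $p$, both $[x,p]$ and $[y,p]$ are covered, and then $f(x\circ p)+g=f(y\circ p)$. Since $p\mapsto x\circ p$ is injective, we have $f(w)+g\in f(V)$ for more than half of the points $w$. Given $g,h\in\Delta$, some $w$ therefore has this property for both. Subtracting gives $g-h\in\Delta$, as claimed.

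Every balanced map to $\R/\Z$ is the composite of $f$ with a homomorphism $\chi\colon U\to\R/\Z$. Up to a constant, it is determined by $\chi|_\Delta$. The number of homomorphisms $\Delta\to\R/\Z$ is $\#\Delta\le k^2$.
\end{proof}

We close with two crude bounds.

\begin{Lm}\label{lm:crude}
A triple system on $k$ points has at most $k^2/6+k$ triples. For $0<\alpha\le1$, the number of sets of at most $\alpha k^2$ triples from $k$ points is at most $k^{\alpha k^2}e^{k^2}$.
\end{Lm}
\begin{proof}
A triple without repetition covers three of the $\binom k2$ pairs of distinct points. Any other triple covers one of the $k$ pairs $[x,x]$. For the second claim, a set of size at most $k^3$ has at most $(ek/\alpha)^{\alpha k^2}$ subsets of size at most $\alpha k^2$, and $(e/\alpha)^\alpha\le e$.
\end{proof}

\section{A random triple system}\label{sec:random}
Throughout this section $k$ is large, $V=\{1,\dots,k\}$ and $D=k^{2/3}$. We treat two cases at once. In the \emph{general case}, $\Tc_k$ is the set of all triple systems on $V$. In the \emph{simple case}, it is the set of simple ones. In either case $t_k=\#\Tc_k$, and probabilities refer to a uniformly random $T\in\Tc_k$ unless we say otherwise. We write $N_m$ for the number of simple systems on $V$ with exactly $m$ triples.

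The \emph{leave} of $T$ is the graph on $V$ whose edges are the uncovered pairs of distinct points. Let $M$ be its adjacency matrix, $d_x$ the degree of $x$, and $d$ the average degree. Put $y_x=\sqrt{d_x+1}$ and $y=\sqrt{d+1}$. Since $y$ is the quadratic mean of the $y_x$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq:mean}
(y_a-y)^2\le\frac1k\sum_{b\in V}(y_a-y_b)^2\qquad(a\in V).
\end{equation}

We now describe the switching operation. Fix distinct points $a,b$ and let $W=V\setminus\{a,b\}$. Form a graph $\Gamma$ on $W$, with loops allowed, as follows. Each triple $[a,p,q]\in T$ with $p,q\in W$ gives an edge $pq$ of color $a$, and similarly for $b$. No edge gets both colors, and each vertex meets at most one edge of each color. Call $p\in W$ \emph{pinned} if one of $[a,a,p]$, $[a,b,p]$, $[b,b,p]$ lies in $T$. There are at most three pinned points. A component of $\Gamma$ is \emph{movable} if it has an edge and contains no pinned point.

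Exchanging the two colors on a movable component produces a different triple system. It has the same number of triples, and it is simple if $T$ is. The uncolored graph $\Gamma$ and the pinned points do not change. The systems obtained from $T$ by such exchanges form its \emph{$(a,b)$-class}, which has $2^\ell$ members if there are $\ell$ movable components. The triples inside $W$, the leave restricted to $W$, and the sum $d_a+d_b$ are all constant on a class.

\begin{Lm}\label{lm:switch}
Let $T$ be uniformly random in an $(a,b)$-class. Let $v=M(e_a-e_b)$, where $e_a,e_b$ are standard basis vectors. Then:
\begin{enumerate}[(i)]
\item $\|v\|^2$ is constant on the class, and the class has at least $2^{(\|v\|^2-11)/2}$ members.
\item $\Pb\bigl[|y_a-y_b|>6+\lambda\bigr]\le2e^{-\lambda^2/8}$ for all $\lambda>0$.
\item $\Eb[v^\top Mv]=O(d_a+d_b+1)$.
\end{enumerate}
\end{Lm}
\begin{proof}
The entries of $v$ lie in $\{0,\pm1\}$. If $p\in W$ is not pinned, then $v_p\ne0$ exactly when $p$ meets just one edge of $\Gamma$, and the color of that edge determines the sign. Each component of $\Gamma$ is a cycle, or a path with possible loops at its ends. It therefore has at most two vertices meeting just one edge. Hence
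\[
v=w+\sum_{i=1}^\nu\xi_iw_i,
\]
where the $\xi_i$ are independent uniform signs and $w,w_1,\dots,w_\nu$ are fixed vectors with disjoint supports. Each $w_i$ is supported on one or two vertices of a movable component. The vector $w$ accounts for $a$, $b$ and the components with pinned points, so its support has at most $2+3+6=11$ elements. In particular
\[
(\|v\|^2-11)/2\le\nu\le\|v\|^2\le d_a+d_b,
\]
and (i) follows.

The sum of the entries of $v$ is $d_a-d_b$. Thus $|d_a-d_b|\le11+|\sum_i\xi_ic_i|$ for constants $c_i$ with $|c_i|\le2$. Hoeffding's inequality shows that $|\sum_i\xi_ic_i|>\lambda\sqrt{d_a+d_b}$ has probability at most $2e^{-\lambda^2/8}$. This gives (ii), because $y_a-y_b=(d_a-d_b)/(y_a+y_b)$ and $y_a+y_b\ge\max(2,\sqrt{d_a+d_b})$.

For (iii), write $v^\top Mv=\sum_{p,q}M_{pq}v_pv_q$. The terms with $p$ or $q$ in $\{a,b\}$ contribute at most $2(d_a+d_b)$ in absolute value. In the remaining terms $M_{pq}$ is constant on the class. Moreover $\Eb[v_pv_q]=0$ unless $p$ and $q$ lie in the support of the same one of $w,w_1,\dots,w_\nu$. These terms therefore have total expectation at most $11^2+2\nu$ in absolute value.
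\end{proof}

Both $\Tc_k$ and the set of simple systems with $m$ triples are unions of $(a,b)$-classes. So Lemma~\ref{lm:switch} applies to each of them after conditioning on the class. For a simple system with $m$ triples, the average degree of the leave is
\[
\delta_m=k-1-6m/k.
\]

\begin{Prop}\label{prop:ratio}
If $N_m>0$, then
\[
\frac{N_{m+1}}{N_m}=\frac{\delta_m^3+O(k(\delta_m+1))}{6(m+1)}.
\]
\end{Prop}
\begin{proof}
Let $T$ be uniform among the simple systems with $m$ triples, so that $d=\delta_m$ and $y$ are not random. The triples which extend $T$ to a larger simple system are the triangles of its leave, and there are $\frac16\tr M^3$ of these. Double counting gives $6(m+1)N_{m+1}=N_m\,\Eb[\tr M^3]$.

In Lemma~\ref{lm:switch} we have $v^\top Mv=(e_a-e_b)^\top M^3(e_a-e_b)$. The sum of this over all ordered pairs $(a,b)$ is $2k\tr M^3-2\,\one^\top M^3\one$, where $\one$ is the all-ones vector. So part (iii) of the lemma gives
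\[
\Eb[\tr M^3]=\frac1k\,\Eb[\one^\top M^3\one]+O(k(d+1)).
\]
Write $M\one=d\one+\eta$, so that $\eta_x=d_x-d$ and $\sum_x\eta_x=0$. Then
\[
\one^\top M^3\one=kd^3+2d\sum_x\eta_x^2+\eta^\top M\eta,\qquad
|\eta^\top M\eta|\le\sum_xd_x\eta_x^2\le\sum_x\bigl(d\eta_x^2+|\eta_x|^3\bigr).
\]
By \eqref{eq:mean}, convexity and Lemma~\ref{lm:switch}(ii), we have $\Eb[(y_x-y)^6]=O(1)$. Since $\eta_x=2y(y_x-y)+(y_x-y)^2$ and $y\ge1$, it follows that $\Eb[\eta_x^2]=O(y^2)$ and $\Eb[|\eta_x|^3]=O(y^3)$. Hence $\Eb[\one^\top M^3\one]=kd^3+O(k(d+1)^2)$. As $d<k$, we conclude that $\Eb[\tr M^3]=d^3+O(k(d+1))$.
\end{proof}

This ratio crosses $1$ when $\delta_m$ is close to $D$. That determines the degrees of the leave.

\begin{Prop}\label{prop:degrees}
Let $k^{-1/4}\le\epsilon\le1/2$. With probability $1-e^{-\Omega(\epsilon^2D)}$, we have $|d_x-D|\le\epsilon D$ for every $x\in V$.
\end{Prop}
\begin{proof}
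Put $\theta=\epsilon/10$, and note that $k^{-1/3}=o(\theta)$. We have $D^3=k^2$ and $6(m+1)=k^2-k\delta_m-k+6$. By Proposition~\ref{prop:ratio} and induction, $N_m>0$ whenever $\delta_m\ge D/2$. The same proposition gives
\begin{align*}
N_{m+1}&\ge(1+\theta)^3\bigl(1-O(k^{-1/3})\bigr)N_m\ge(1+\theta)N_m&&\text{if }\delta_m\ge(1+\theta)D,\\
N_{m+1}&\le\bigl((1-\theta)^3+O(k^{-1/3})\bigr)N_m\le(1-\theta)N_m&&\text{if }\delta_m\le(1-\theta)D.
\end{align*}
Changing $\delta_m$ by $\theta D$ takes $\theta kD/6+O(1)$ steps in $m$. So, with $N^*=\max_mN_m$,
\begin{equation}\label{eq:tail}
N_m\le e^{-\Omega(\theta^2kD)}N^*\qquad\text{whenever }|\delta_m-D|\ge2\theta D.
\end{equation}

A triple system is determined by its triples without repetition together with the partial map $x\mapsto x\circ x$. Thus at most $(k+1)^kN_m$ systems have exactly $m$ triples without repetition, and each of them has $|d-\delta_m|\le2$. In particular
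\begin{equation}\label{eq:sandwich}
N^*\le t_k\le k^2(k+1)^kN^*.
\end{equation}
Since $\theta^2kD\ge k^{7/6}/100$, the factor $k^2(k+1)^k$ is absorbed by the bound \eqref{eq:tail}. Hence $|d-D|\le3\theta D$ with probability $1-e^{-\Omega(\theta^2kD)}$.

Now apply Lemma~\ref{lm:switch}(ii) to every pair of points, with $\lambda=\theta\sqrt D$. For large $k$ we have $\lambda\ge6$. By \eqref{eq:mean}, with probability at least $1-2k^2e^{-\theta^2D/8}$ we have $|y_x-y|\le2\lambda$ for all $x$. When both events occur, $|d_x-d|\le2\lambda(2y+2\lambda)\le5\theta D$, and so $|d_x-D|\le8\theta D\le\epsilon D$. Finally $\theta^2D\ge k^{1/6}/100$, which absorbs the factor $2k^2$.
\end{proof}

Call $T$ \emph{nearly regular} if $D/2\le d_x\le3D/2$ for all $x$. By Proposition~\ref{prop:degrees}, this holds with probability $1-e^{-\Omega(D)}$. The next two propositions are the ones that govern states.

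\begin{Prop}\label{prop:free}
In the general case, the expected number $\varphi_k$ of free points of $T$ satisfies
\[
\varphi_k=\bigl(1+O(k^{-1/4})\bigr)k^{1/3}.
\]
\end{Prop}
\begin{proof}
Fix $a\in V$. Let $T^a$ be obtained from $T$ by deleting the triple that covers $[a,a]$, if there is one. Suppose that $a$ is free in a system $S$. The systems $T$ with $T^a=S$ are $S$ itself, $S\cup\{[a,a,a]\}$, and $S\cup\{[a,a,x]\}$ for each neighbor $x$ of $a$ in the leave of $S$. Hence
\[
\Pb[a\text{ is free}]=\Eb\left[\frac1{2+d_a(T^a)}\right].
\]
The degrees $d_a(T^a)$ and $d_a(T)$ differ by at most $1$. By Proposition~\ref{prop:degrees} with $\epsilon=k^{-1/4}$, the expectation is $(1+O(k^{-1/4}))/D$. Summing over $a$ gives the result.
\end{proof}

\begin{Prop}\label{prop:tight}
The system $T$ is tight with probability $1-e^{-\Omega(D)}$.
\end{Prop}
\begin{proof}
Suppose that $T$ is nearly regular and has a nonconstant balanced map $f$. Homomorphisms to $\R/\Z$ separate the elements of any abelian group, so we may assume that $f$ takes values in $\R/\Z$.

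Call two points $a,b$ \emph{distant} if $\|M(e_a-e_b)\|^2\ge D/4$. If $b$ is not distant from $a$, then they have at least $D/4$ common neighbors in the leave. At most $9D^2/4$ walks of length two start at $a$, so there are at most $9D$ such points $b$. Thus any two points are both distant from some third point. It follows that $f(a)\ne f(b)$ for some distant pair $a,b$. Let $T_W$ be the set of triples inside $W=V\setminus\{a,b\}$. For each $p\in W$, at most $3D/2+3$ of the pairs $[p,q]$ with $q\in W$ are not covered by $T_W$. So $T_W$ is dense on $W$.

Now fix $a\ne b$. Whether $a,b$ are distant and whether $T_W$ is dense depend only on the $(a,b)$-class of $T$. Consider a class with both properties, and a balanced map $g\colon W\to\R/\Z$ for $T_W$. Suppose that, for some member of the class, $g$ extends to a balanced map $f$ with $f(a)\ne f(b)$. Then $g(p)+g(q)$ takes one value on the edges $pq$ of color $a$, and a different value on the edges of color $b$. So $g$ determines the coloring of $\Gamma$ up to exchanging the two colors everywhere, and at most two members of the class admit such an extension. Adding a constant to $g$ does not change these members.

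By Lemma~\ref{lm:dense}, at most $2k^2$ members of the class therefore have a balanced map to $\R/\Z$ separating $a$ from $b$. By Lemma~\ref{lm:switch}(i), the class has at least $2^{D/8-6}$ members. Summing over $a$ and $b$, the probability that $T$ is nearly regular but not tight is at most $2k^4\,2^{6-D/8}$.
\end{proof}

To compare our three families with other effect algebras, we need the size of $t_k$ and a lower bound on its growth from one value of $k$ to the next.

\begin{Prop}\label{prop:tk}
We have
\[
\log t_k=\frac{k^2}6(\log k-2)+\frac12k^{5/3}+O(k^{4/3}).
\]
\end{Prop}
\begin{proof}
Let $m_0$ be the least $m$ with $\delta_m\le D$, so that $6m_0=k^2-kD+O(k)$. Take $\theta=k^{-1/4}/10$ in \eqref{eq:tail}. The maximum $N^*$ is then attained in the range $|\delta_m-D|<2\theta D$. This range contains $O(\theta kD)$ values of $m$, and $\log(N_{m+1}/N_m)=O(\theta)$ throughout it. With \eqref{eq:sandwich}, this gives $\log t_k=\log N_{m_0}+O(k^{7/6})$.

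By Proposition~\ref{prop:ratio},
\[
\log N_{m_0}=\sum_{m<m_0}\Bigl(3\log\delta_m-\log\bigl(6(m+1)\bigr)+O(k/\delta_m^2)\Bigr).
\]
The numbers $\delta_m$ are spaced $6/k$ apart, so the error terms add up to $O(k^2/D)=O(k^{4/3})$. Comparison with an integral and Stirling's formula give
\begin{align*}
\sum_{m<m_0}3\log\delta_m&=\frac k2\int_D^k\log x\,dx+O(k\log k)\\
&=\frac{k^2}2\log k-\frac{k^2}2-\frac{kD}3\log k+\frac{kD}2+O(k\log k),\\
\sum_{m<m_0}\log\bigl(6(m+1)\bigr)&=m_0\log(6m_0)-m_0+O(\log k)\\
&=\frac{k^2}3\log k-\frac{k^2}6-\frac{kD}3\log k+O(k^{4/3}).
\end{align*}
The difference is the stated expression.
\end{proof}

\begin{Lm}\label{lm:growth}
For $0\le j\le k/2$ we have $t_{k-j}\le k^{-jk/100}\,t_k$.
\end{Lm}
\begin{proof}
At least half of the members of $\Tc_k$ are nearly regular. The leave of such a system has at least $kD/4$ edges, and each edge meets at most $3D$ edges. So we can choose $\ell=\lfloor k/24\rfloor$ disjoint edges one at a time, with at least $kD/8$ options at each step. This gives at least $(kD/8)^\ell/\ell!\ge(3D)^\ell$ matchings. Adding the triple $[p,q,k+1]$ for each edge $pq$ of a matching produces a member of $\Tc_{k+1}$, from which both the system and the matching can be recovered. Hence $t_{k+1}\ge\frac12(3D)^\ell t_k\ge k^{k/40}t_k$ for all large $k$. We apply this $j$ times and use $(k/2)^{k/80}\ge k^{k/100}$.
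\end{proof}

It remains to pass from labeled systems to isomorphism classes. Call a system \emph{good} if it has no isolated point and no nontrivial automorphism.

\begin{Prop}\label{prop:good}
The systems in $\Tc_k$ which are not good form at most $e^{-\Omega(k\log k)}\,t_k/k!$ isomorphism classes. In particular, $T$ is good with probability $1-e^{-\Omega(k\log k)}$, and the number of isomorphism classes in $\Tc_k$ is asymptotic to $t_k/k!$.
\end{Prop}
\begin{proof}
Let $\sigma$ be a permutation of $V$ moving $s\ge2$ points, and let $\Fix(\sigma)$ be the number of $\sigma$-invariant members of $\Tc_k$.

Suppose first that $s\le k/400$. In an invariant system, a triple with two fixed entries has its third entry fixed as well. So every triple either consists of fixed points or covers a pair of moved points. By Lemma~\ref{lm:growth},
\[
\Fix(\sigma)\le t_{k-s}(k+1)^{s^2}\le k^{-sk/200}\,t_k.
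\]
There are at most $k^s$ permutations for each such $s$.

Now suppose that $s>k/400$. A $\sigma$-invariant triple which contains a moved point $x$ covers $[x,\sigma x]$. So a system has at most $k$ such triples, and at most $(k-s)^2/6+2k$ invariant triples in all, by Lemma~\ref{lm:crude}. An invariant system is therefore a union of at most
\[
\frac{k^2+(k-s)^2}{12}+2k\le\alpha k^2
\]
orbits of $\sigma$, for an absolute constant $\alpha<1/6$. Choosing one triple from each orbit and using Lemma~\ref{lm:crude} again gives $\Fix(\sigma)\le k^{\alpha k^2}e^{k^2}$. By Proposition~\ref{prop:tk} this is $e^{-\Omega(k^2\log k)}t_k$, and there are at most $k!$ permutations.

Together these bounds give
\[
\sum_{T\in\Tc_k}(\#\Aut T-1)=\sum_{\sigma\ne1}\Fix(\sigma)\le e^{-\Omega(k\log k)}\,t_k.
\]
The isomorphism class of $T$ has $k!/\#\Aut T$ members. Hence the number of classes with a nontrivial automorphism is at most $2/k!$ times this sum. Every other class has exactly $k!$ members. Finally, at most $kt_{k-1}\le k^{1-k/100}t_k$ systems have an isolated point.
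\end{proof}

\section{Proofs of results}\label{sec:results}
Lemma~\ref{lm:excess} will handle algebras of small excess. For those of large excess we use the triangle removal lemma of Ruzsa and Szemer\'edi, in its usual modern form.

\begin{Thm}[\cite{RS}]\label{thm:removal}
For every $\gamma>0$ there is $\beta>0$ such that every graph with $N$ vertices and at most $\beta N^3$ triangles can be made triangle-free by deleting at most $\gamma N^2$ edges.
\end{Thm}

\begin{Lm}\label{lm:hubs}
Let $0<\epsilon<1$, and let $E$ be an effect algebra whose order $n$ is large in terms of $\epsilon$. There is a set $H\subseteq E^\circ$ with $\#H\le\epsilon n$ and the following property. If $Y$ is the set of non-atoms in $E^\circ$ with no element of $H$ strictly below them, then at most $\epsilon n^2$ triples of $E$ have an entry in $Y$.
\end{Lm}
\begin{proof}
Let $K=\lceil1/\epsilon\rceil$. Start with $H=\varnothing$. While some $u\in E^\circ$ lies strictly below at least $K$ members of the current set $Y$, add $u$ to $H$. Each step removes at least $K$ elements from $Y$, so at the end $\#H\le n/K\le\epsilon n$. At that point each element of $E^\circ$ lies strictly below fewer than $K$ members of $Y$.

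Form a tripartite graph on three copies of $E^\circ$, whose vertices we denote by $a$, $b$ and $m$ respectively. Join $a$ to $b$ if $[a,b,c]\in T(E)$ for some $c\in Y$. Join $a$ to $m$ if $a<m$, and join $b$ to $m$ if $m<b'$. It suffices to show that there are at most $\epsilon n^2$ edges of type $ab$.

In a triangle $abm$ we have $m=a\oplus u$ and $b'=m\oplus v$ with $u,v\in E^\circ$. Hence $a\oplus u\oplus v\oplus b=1$, and the element $c=a\circ b\in Y$ equals $u\oplus v$. An edge $am$ determines $u$, which leaves fewer than $K$ choices for $c$, and then $a$ and $c$ determine $b$. So each edge $am$ lies in fewer than $K$ triangles. The same holds for each edge $bm$, with $v$ in place of $u$. In particular there are at most $Kn^2$ triangles. On the other hand, each edge $ab$ lies in at least one triangle. Indeed, $c=a\circ b$ is not an atom, so we can write $c=u\oplus v$ with $u,v\in E^\circ$ and take $m=a\oplus u$.

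Apply Theorem~\ref{thm:removal} with $\gamma=\epsilon/(9K)$. For large $n$, some set of at most $\epsilon n^2/K$ edges meets every triangle. Each edge $ab$ either belongs to this set or shares a triangle with an edge of type $am$ or $bm$ in it. So there are at most $K\cdot\epsilon n^2/K$ edges of type $ab$.
\end{proof}

By condition (B) and the uniqueness of $a\circ c$, the set $T(E)$ is closed under the rule
\begin{equation}\tag{$\star$}\label{eq:rule}
[a,b,m],\quad[m',c,d],\quad[a,c,e]\quad\Longrightarrow\quad[e',b,d].
\end{equation}
We say that $S\subseteq T(E)$ \emph{generates} $T(E)$ if the closure of $S$ under this rule is $T(E)$. In that case $E$ is determined by $S$ and the involution of $E^\circ$.

\begin{Prop}\label{prop:generate}
Let $0<\epsilon<1$, and let $E$ be an effect algebra whose order $n$ is large in terms of $\epsilon$. Put $s=\#A(E)$. Then $T(E)$ is generated by at most $s^2/6+s+2\epsilon n^2$ triples.
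\end{Prop}
\begin{proof}
Take $H$ and $Y$ from Lemma~\ref{lm:hubs}, and let $B$ be the set of triples with an entry in $H\cup Y$. Each element lies in at most $n$ triples, so $\#B\le2\epsilon n^2$.

For $h\in H$ and $p,q,w\in E^\circ$ with $h\oplus p\oplus q\oplus w=1$, call the passage
\[
[h\oplus p,\,q,\,w]\longmapsto[p,\,h\oplus q,\,w]
\]
a \emph{transfer}. It is an instance of \eqref{eq:rule} whose other two hypotheses, $[h,p,(h\oplus p)']$ and $[h,q,(h\oplus q)']$, lie in $B$. The reverse of a transfer is a transfer, so transfers divide $T(E)$ into equivalence classes. Thus $T(E)$ is generated by $B$ together with one triple from each class disjoint from $B$. We must bound the number of such classes.

Let $C$ be one of them, and choose $[a,b,c]\in C$. As long as some element of $H$ lies strictly below $a$, subtract it from $a$. This process ends at an element $a_0\in E^\circ$ with no element of $H$ strictly below it. Define $b_0$ and $c_0$ in the same way. Transferring the subtracted elements from the first two entries to the third shows that $[a_0,b_0]$ is covered by a triple of $C$. Likewise, $[a_0,c_0]$ and $[b_0,c_0]$ are covered by triples of $C$.

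Since $C$ is disjoint from $B$, none of $a_0,b_0,c_0$ lies in $Y$. So they are atoms. They occur in triples, so they belong to $A(E)$. A pair is covered by at most one triple of $E$, and therefore the triples $[a_0,b_0,c_0]$ attached to different classes have no pair in common. They form a triple system on $A(E)$ with one member for each class. By Lemma~\ref{lm:crude}, there are at most $s^2/6+s$ classes disjoint from $B$.
\end{proof}

\begin{Cor}\label{cor:large}
Fix $0<\gamma<1$. At most $n^{((1-\gamma)^2/24+o(1))n^2}$ members of $\Ec_n$ have excess greater than $\gamma n$.
\end{Cor}
\begin{proof}
Such an algebra has $\#A(E)\le(1-\gamma)n/2$. By Proposition~\ref{prop:generate}, its triples are generated by at most $((1-\gamma)^2/24+o(1))n^2$ of them. Lemma~\ref{lm:crude} bounds the number of choices for the generating set, and there are at most $n^n$ choices for the involution.
\end{proof}

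In the next three proofs $k=\lfloor n/2\rfloor-1$ and $\tau=t_k/k!$. We use the general case of Section~\ref{sec:random} for $\Ec_n$ and the simple case for $\Oc_n$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first show that at most $e^{-\Omega(n\log n)}\tau$ isomorphism classes have excess at least $2$. Let $\gamma=10^{-5}$. By Proposition~\ref{prop:tk} we have $\tau=n^{(1/24+o(1))n^2}$. So by Corollary~\ref{cor:large}, at most $e^{-\Omega(n^2\log n)}\tau$ classes have excess greater than $\gamma n$.

Now let $2\le r\le\gamma n$ with $r\equiv n\pmod2$, and put $j=\lfloor r/2\rfloor$. An algebra $E$ of excess $r$ has $\#A(E)=k-j$. By Lemma~\ref{lm:excess}(i), we can specify it up to isomorphism by choosing in turn:
\begin{itemize}
\item a representative for the isomorphism class of the triple system on $A(E)$, in at most $2t_{k-j}/(k-j)!$ ways by Proposition~\ref{prop:good};
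\item the involution on the $r$ elements outside $A(E)\cup A(E)'$, in at most $n^r$ ways;
\item at most $r^2$ further triples, in at most $n^{3r^2}$ ways.
\end{itemize}
We have $r\le3j$ and $n\le k^2$, and the choice of $\gamma$ gives $72j\le k/400$. By Lemma~\ref{lm:growth}, the number of classes of excess $r$ is therefore at most
\[
\frac{2t_{k-j}}{(k-j)!}\,n^{4r^2}\le2k^{\,j-jk/100+72j^2}\,\tau\le k^{-jk/200}\,\tau.
\]
Summing over $j\ge1$ proves the claim.

By Lemma~\ref{lm:excess}(ii), each remaining algebra comes from a system $T\in\Tc_k$ as in Definition~\ref{df:three}. Each $T$ gives at most $k+1$ algebras of order $n$. By Proposition~\ref{prop:good}, the systems which are not good thus account for at most $e^{-\Omega(n\log n)}\tau$ classes.

By Remark~\ref{rmk:iso}, the algebras coming from good systems have no nontrivial automorphisms, and non-isomorphic good systems give non-isomorphic algebras. For even $n$, a good system gives one algebra. For odd $n$, it gives $\EA^+(T)$ and one algebra for each free point, and these are pairwise non-isomorphic. Each isomorphism class of good systems has $k!$ members. Using Proposition~\ref{prop:good} once more, we obtain
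\begin{equation}\label{eq:total}
\#\Ec_n=\bigl(1+O(e^{-cn\log n})\bigr)\cdot
\begin{cases}
\tau&\text{if $n$ is even,}\\
(1+\varphi_k)\,\tau&\text{if $n$ is odd,}
\end{cases}
\end{equation}
for some constant $c>0$. In the simple case, the first line holds for $\#\Oc_n$. So the classes we discarded form a proportion $e^{-\Omega(n\log n)}$ of the total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
By Proposition~\ref{prop:tight}, the good systems which are not tight form at most $e^{-\Omega(n^{2/3})}\tau$ isomorphism classes. Each gives at most $k+1$ algebras of order $n$. By the preceding proof, all but a proportion $e^{-\Omega(n^{2/3})}$ of the algebras therefore come from systems which are both good and tight. For even $n$, Proposition~\ref{prop:measures} now gives (i).

Let $n$ be odd. Among the algebras coming from a good and tight system $T$, the algebra $\EA^+(T)$ has a state, and the others have no nonzero measure. There are $(1-e^{-\Omega(n^{2/3})})\tau$ isomorphism classes of such systems. By \eqref{eq:total}, both proportions in (ii) are within $e^{-\Omega(n^{2/3})}$ of $1/(1+\varphi_k)$. Proposition~\ref{prop:free} and $k=n/2+O(1)$ complete the proof.
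\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The two asymptotic equivalences follow from \eqref{eq:total} and Proposition~\ref{prop:free}. They give $\log\#\Ec_n=\log t_k+O(n\log n)$, and \eqref{eq:total} gives the same for $\Oc_n$ in the simple case. Now apply Proposition~\ref{prop:tk}. Replacing $k$ by $n/2$ in that formula changes it by $O(n\log n)$.
\end{proof}

The bound on quantum algebras needs only the fact that their states determine their order. Gudder and Heinosaari \cite{GH} showed that this property characterizes finite quantum effect algebras; we use the easy direction.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Let $E$ be quantum, and regard its elements as operators as in Example~\ref{ex:hilbert}. Each unit vector $\psi$ gives a state $a\mapsto\langle a\psi,\psi\rangle$. If $f(a)+f(b)=f(c)$ for every state $f$, then $a+b=c$ as operators, so $a\oplus b=c$ in $E$. The converse holds by the definition of a state. Hence the set of states determines the addition of $E$.

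Fix an underlying set of size $n$ and its elements $0$ and $1$. The states are determined by the vector space of real-valued measures. This is a subspace of $\R^n$ defined by equations of the form $f(a)+f(b)=f(c)$. A list of $n$ of these equations, with repetition allowed, suffices to define it. There are at most $n^{3n}$ such lists.
\end{proof}

For the orthomodular classes we need a supply of examples. A \emph{cycle} of length $\ell\ge3$ in a simple triple system consists of distinct points $x_1,\dots,x_\ell$ such that $[x_1,x_2],\dots,[x_\ell,x_1]$ are covered by $\ell$ distinct triples.

\begin{Thm}[Lazebnik--Verstra\"ete \cite{LV}]\label{thm:girth}
The largest number of triples in a simple triple system on $k$ points with no cycle of length three or four is $(1/6+o(1))k^{3/2}$.
\end{Thm}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
The chain $\{0,\frac1{n-1},\dots,1\}$ is quantum, so the number of quantum members of $\Ec_n$ lies between $1$ and $n^{3n}$. The first claim now follows from Theorem~\ref{thm:count}.

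Let $n=2k+2$, and let $T$ be a simple system on $k$ points with no cycle of length three or four. Then the orthoalgebra $\EA(T)$ is a lattice; this is a case of Greechie's loop lemma \cite{Greechie}. Indeed, otherwise two distinct points $a,b$ would both lie below two distinct elements $c',d'\in V'$. The pairs $[a,c]$, $[c,b]$, $[b,d]$, $[d,a]$ would all be covered, giving a cycle of length three or four.

Apply this to every subset of an extremal system from Theorem~\ref{thm:girth}. We obtain $2^{\Omega(n^{3/2})}$ distinct orthomodular lattices on one set of size $n$, and hence at least $2^{\Omega(n^{3/2})}/n!$ isomorphism classes. All of them are also orthomodular posets. Comparing this with the bound $n^{3n}$ gives the second claim.
\end{proof}

\section{The orthomodular case}\label{sec:questions}
Corollary~\ref{cor:quantum} is our only result for orthomodular posets and lattices. The method of Section~\ref{sec:random} does not apply to them. By the loop lemma \cite{Greechie}, $\EA(T)$ can be an orthomodular poset only if $T$ has no cycle of length three, and switching does not preserve this condition. The error term in Proposition~\ref{prop:generate} is also much larger than the number of triples allowed by Theorem~\ref{thm:girth}. We therefore do not know whether the first part of Theorem~\ref{thm:states} has an analogue here.

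\begin{Ques}
Does almost every finite orthomodular lattice have exactly one state? Does almost every finite orthomodular poset?
\end{Ques}

The bound in Theorem~\ref{thm:quantum} counts the same algebra many times. It would be interesting to find the least constant $C$ for which at most $n^{(C+o(1))n}$ members of $\Ec_n$ are quantum.

\end{document}
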